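# Three-soliton collisions and the necessity of Hirota's constraint for the Sine-Gordon equation in (1+2) dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The momentum vectors of the known $N$-soliton solutions of the Sine-Gordon equation in (1+2) dimensions span at most a plane. This constraint has been derived by substituting Hirota's formula into the equation, which leaves open whether solutions of another form escape it. It is shown here that, for three solitons with faster-than-light junctions, they do not. A solution that approaches the three-soliton configuration exponentially in both time directions, at any rate, exists if and only if the momenta are linearly dependent. No formula for the solution and no small parameter are assumed. For slower junctions, the constraint is proved necessary when the remainder decays at the rate of the soliton tails. The obstruction is an explicit double pole on the complex mass shell.

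---

Solitons of the Sine-Gordon (SG) equation collide elastically in (1+1) dimensions, where the equation is integrable [1, 2]. In (1+2) dimensions,

$$Lu=\sin u,\qquad L=\partial_x^2+\partial_y^2-\partial_t^2, \tag{1}$$

two line solitons still cross elastically. Hirota found that his formula for three solitons is a solution only when a determinant vanishes [3]; see [4, 5] for higher dimensions. Zarmi obtained $N$-soliton solutions, with $N-2$ momenta dependent on the other two, by boosting static solutions [6]. He later classified the Hirota solutions into slower-than-light and faster-than-light families [7]. Recently, such solutions have been lifted to (1+3) dimensions with arbitrary functions [8].

These results concern prescribed formulas. Without an ansatz, elastic collisions have been ruled out for the quartic KdV equation [9, 10] and for the energy-critical wave equation [11]. I know of no such result for Eq. (1), and this note supplies one. The proof borrows the division argument behind Rellich-type theorems [12] and the stepwise improvement of decay rates used for many-body operators [13]. It also uses the idea, from corner scattering [14], of testing the Laplace transform of an orthant on a complex characteristic variety. A Laplace transform is used to isolate an interaction in [10] as well.

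Write $\langle p,q\rangle=p_xq_x+p_yq_y-p_0q_0$ and $Q(p)=\langle p,p\rangle$, so that time-like vectors have $Q<0$. Three solitons are specified by momenta $p_j$ with $Q(p_j)=1$, phases $\delta_j$ and signs $\sigma_j=\pm1$. Set

$$\theta_j=p_{j,0}t-p_{j,x}x-p_{j,y}y+\delta_j,\quad X_j=\sigma_je^{\theta_j},\quad G_{ij}=\langle p_i,p_j\rangle,\quad a_{ij}=\frac{1-G_{ij}}{1+G_{ij}},$$

and assume $G_{ij}\ne\pm1$ for $i\neq j$. Hirota's profile is $U=4\arg F$, where

$$F=f+ig=1+i\sum_jX_j+\sum_{i<j}a_{ij}X_iX_j+i\,a_{12}a_{13}a_{23}X_1X_2X_3 . \tag{2}$$

Putting two of the $X_j$, or one of them, equal to zero gives the exact one- and two-soliton solutions. The junction of solitons $i$ and $j$ moves slower than light if $|G_{ij}|<1$, as in [6], and faster than light if $|G_{ij}|>1$.

Multiplying out shows that $F/(iX_1)$ again has the form (2), for the momenta $(-p_1,p_2,p_3)$ and the exponentials

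$$(-1/X_1,\ -a_{12}X_2,\ -a_{13}X_3). \tag{3}$$

Reversing a momentum therefore only redefines signs and phases, and shifts $U$ by a multiple of $2\pi$.

Let $\mathsf D^2$ be Hirota's bilinear version of $L$. It multiplies the product of two exponentials with momenta $p,q$ by $Q(p-q)$. Wherever $F\neq0$,

$$LU-\sin U=\operatorname{Im}\frac{2\mathsf D^2(f\cdot f-g\cdot g)+4i(\mathsf D^2-1)f\cdot g}{F^2}.$$

The first term in the numerator vanishes because $a_{ij}Q(p_i+p_j)=Q(p_i-p_j)$. In $(\mathsf D^2-1)f\cdot g$, only the monomial $X_1X_2X_3$ survives. Its coefficient is

$$\lambda=a_{12}a_{13}a_{23}\,[Q(p_1+p_2+p_3)-1]+\sum_{i<j}a_{ij}\,[Q(p_i+p_j-p_l)-1]=\frac{8\det G}{\prod_{i<j}(1+G_{ij})},$$

where $l$ is the third index. Thus

$$E:=LU-\sin U=4\lambda X_1X_2X_3\operatorname{Re}F^{-2}. \tag{4}$$

This is Hirota's constraint [3]: the formula is a solution only for linearly dependent momenta.

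For independent momenta, $\theta=(\theta_1,\theta_2,\theta_3)$ are coordinates on space-time, and the junctions are the three axes. Call the profile *admissible* if

$$|F|\ge c_0\prod_j(1+e^{\theta_j})\quad\text{outside a ball, for some }c_0>0. \tag{5}$$

The function $F/\prod_j(1+e^{\theta_j})$ is continuous on $[-\infty,\infty]^3$. By Eq. (3), on each face it reduces to a two-soliton function $1+i(Y+Y')+aYY'$, with a nonzero normalization. That function can vanish only if $a>0$ and $YY'<0$. Hence the profile is admissible if all $|G_{ij}|>1$, and also if all $|G_{ij}|<1$ and the $\sigma_j$ are equal.

Choose a smooth branch of $U$ outside the ball, and extend it smoothly inside in any way. Then $U$ has bounded derivatives, and Eq. (4) holds outside the ball. All derivatives of $E$ are $O(e^{-|\theta|_1})$, where $|\theta|_1=\sum_j|\theta_j|$. So $U$ solves Eq. (1) up to an error localized at the triple collision. The question is whether a decaying correction can remove that error.

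**Theorem 1.** *Let $|G_{ij}|>1$ for all $i\ne j$, with arbitrary signs and phases. Equation (1) has a solution that satisfies, for some $C,\varepsilon>0$,*

$$\|u-U\|_{H^1(\mathbb R^2)}+\|\partial_t(u-U)\|_{L^2(\mathbb R^2)}\le Ce^{-\varepsilon|t|}\qquad(t\in\mathbb R), \tag{6}$$

*if and only if $p_1,p_2,p_3$ are linearly dependent.*

**Theorem 2.** *Let the momenta be linearly independent and the profile admissible, with junctions slower or faster than light. Then Eq. (1) has no solution such that $e^{\beta|\theta_j|}(u-U)\in H^1(\mathbb R^{1+2})$ for $j=1,2,3$ and all $\beta<1$.*

Theorem 1 covers every small tilt of a (1+1)-dimensional three-kink collision. It also covers configurations far from Hirota's, such as a collapsing equilateral triangle whose sides move at more than half the speed of light. Theorem 2 includes the perturbations of the static momenta of [6]. It asks for no more decay than the error $E$ itself has.

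The "if" part of Theorem 1 is classical [2]. Dependent momenta then lie in a Lorentzian plane, and after reversals $G_{ij}=\cosh(\rho_i-\rho_j)$. Cauchy's determinant formula gives $F=\det(I+i\operatorname{diag}(X_j)K)$, with the positive definite matrix $K_{ij}=\operatorname{sech}\frac12(\rho_i-\rho_j)$. Since $\operatorname{diag}(X_j)K$ has real eigenvalues, $F$ has no zeros, and $u=U$ is a smooth solution.

From now on, let the momenta be independent, and suppose that $u$ is a solution as in either theorem. We shall show that $u-U$ decays almost as fast as $E$, and then that this is impossible.

Identify $k\in\mathbb C^3$ with $\sum_jk_jp_j$, so that the unit vector $e_j$ represents $p_j$. Then $Q(k)=\sum G_{ij}k_ik_j$ and $L=Q(\partial_\theta)$. Let $\mathcal C=(-1,1)^3$, and for real $k$ put $\|w\|_{s,k}=\|e^{k\cdot\theta}w\|_{H^s(\mathbb R^3)}$. The remainder $v=u-U$ obeys

$$(L-W)v=-E,\qquad W=\int_0^1\cos(U+sv)\,ds,\qquad |W|\le1,\quad |W-\cos U|\le|v|. \tag{7}$$

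Either hypothesis gives $\|v\|_{1,\pm k_0}<\infty$ for some small time-like $k_0\in\mathcal C$.

Let $k$ range over a closed cone whose nonzero elements are time-like. For real $\xi$ and $m\in\{0,1\}$,

$$|Q(k+i\xi)-m|\ge c_1|k|(|k|+|\xi|). \tag{8}$$

Indeed, in a Lorentz frame where $k$ has components $(\tau,0,0)$, the left side equals

$$|\tau+i(\xi_0+\omega)|\,|\tau+i(\xi_0-\omega)|,\qquad \omega^2=\xi_x^2+\xi_y^2+m.$$

By Eq. (8) and Plancherel's theorem, inverting $L-1$ gains one derivative in the norms $\|\cdot\|_{s,\pm k_0}$. Apply this to

$$(L-1)v=\sin(U+v)-\sin U-v-E.$$

If $\|v\|_{s,\pm k_0}<\infty$, the right side has the same property. This follows from the chain rule for $s=1$, and from the usual product and composition estimates in $H^s(\mathbb R^3)$ for $s\ge2$. Hence $v$ belongs to every $H^s$. In particular, it is smooth, has bounded derivatives, and tends to zero at infinity.

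For an open set $\Omega\subset\mathbb R^3$, let $\mathcal S(\Omega)$ consist of the functions $w$ such that $e^{k\cdot\theta}w$ is a Schwartz function for every $k\in\Omega$. If $w$ and all its derivatives are bounded, it suffices to check that $e^{k\cdot\theta}w\in L^2$ for all $k\in\Omega$. To see this, use on unit balls the interpolation inequality $\|\partial^\alpha w\|_\infty\le C\|w\|_2^{1-\delta}$, with $\delta$ small, and vary $k$ slightly. Define

$$\Lambda=\text{interior of }\{k:\ e^{k\cdot\theta}v\in L^2\}.$$

This set is convex by Hölder's inequality, and $v\in\mathcal S(\Lambda)$. The first goal is $\mathcal C\subset\Lambda$.

Consider first a single soliton. The linearized operator is

$$P_j=L-W_j,\qquad W_j=1-2\operatorname{sech}^2(\theta_j-c),$$

where $c$ is a constant. For $\theta_2,\theta_3<0$, one has $F=(1+iX_1)(1+O(e^{\theta_2}+e^{\theta_3}))$. Together with Eqs. (3) and (7), this shows that for any signs $s_2,s_3$ there is a $c$ such that, everywhere,

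$$|W-W_1|\le C(\mu_2+\mu_3)+|v|,\qquad \mu_l=\min(1,e^{-s_l\theta_l}). \tag{9}$$

For $s_2=s_3=-1$, one has $c=0$. The same estimate holds with the indices permuted.

The operator $P_j$ has a Darboux factorization. Put

$$\partial_\nu=\sum_lG_{jl}\partial_{\theta_l},\qquad L_\perp=L-\partial_\nu^2,\qquad A=\partial_\nu+\tanh(\theta_j-c),\qquad A^\dagger=-\partial_\nu+\tanh(\theta_j-c).$$

The operator $L_\perp$ differentiates only along the soliton, so it commutes with $A$. Since $A^\dagger A=-\partial_\nu^2+W_j$ and $AA^\dagger=-\partial_\nu^2+1$,

$$(L-1)A=AP_j,\qquad L_\perp=P_j+A^\dagger A. \tag{10}$$

**Lemma 1.** *Let $\Omega$ be open and convex, and let $B\subset\Omega$ be a ball centered at $0$. If $w\in\mathcal S(B)$ and $P_jw\in\mathcal S(\Omega)$, then $w\in\mathcal S(\Omega)$.*

*Proof.* It is enough to prove the statement with $L-1$, and with $L_\perp$, in place of $P_j$. The first identity in Eq. (10) then gives $Aw\in\mathcal S(\Omega)$, and the second gives $w\in\mathcal S(\Omega)$.

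Two standard facts are needed [15, §§7.3–7.4].

- A function lies in $\mathcal S(\Omega)$ exactly when its transform $\hat w(\zeta)=\int e^{\zeta\cdot\theta}w\,d\theta$ is holomorphic in the tube $\Omega+i\mathbb R^3$ and decreases rapidly in $\operatorname{Im}\zeta$, locally uniformly in $\operatorname{Re}\zeta$.
- For a polynomial $q\ne0$, a radius $r>0$ and holomorphic $\Psi$, one has $|\Psi(\zeta)|\le C_{q,r}\sup_{|\zeta'-\zeta|\le r}|q\Psi|(\zeta')$.

Thus, if $q\hat w$ extends to the tube with rapid decrease, we only need to show that its quotient by $q$ is holomorphic.

Take $q=Q-1$. Its zero set $Z$ is a complex manifold on which $dq\neq0$, and $q\hat w$ vanishes on the part of $Z$ over $B$. By the identity theorem, it suffices to join each point $k+i\xi\in Z$ with $k\in\Omega\setminus\{0\}$ to that part, within $Z$ and within the tube. Such a point satisfies

$$\langle k,\xi\rangle=0,\qquad Q(\xi)=Q(k)-1.$$

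If $Q(k)\le0$, then $\xi$ would be time-like and orthogonal to $k$, which is impossible. So $Q(k)>0$, and the plane orthogonal to $k$ has coordinates in which $Q(\xi)=\xi_+\xi_-$. We may assume $\xi_+\ne0$: interchange the coordinates if necessary or, if $\xi=0$, first move $\xi$ along a null line. Now replace $k$ by $sk$ and $\xi_-$ by $(s^2Q(k)-1)/\xi_+$, and let $s$ decrease from $1$ to $0$. This is the required path.

The symbol of $L_\perp$ is $Q(\zeta)-\langle\zeta,p_j\rangle^2$, which is a product of two real linear forms. The zero set of each form within the tube is convex and contains $0$. The same argument therefore applies to the two factors in turn. ∎

Consider next the junctions of two solitons. Their speed is used only in the following lemma.

**Lemma 2.** *If all $|G_{ij}|>1$, then $\Lambda$ contains every time-like $k\in\mathcal C$.*

*Proof.* Changing the sign of $k_0$ if necessary, assume that $k$ and $k_0$ lie in the same half $T_+$ of the time-like cone. We begin with two estimates for $w\in C_c^\infty$.

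First, uniformly in $c$ and in $k'$ in a compact subset of $T_+$,

$$\|w\|_{1,k'}\le C\|P_jw\|_{0,k'}. \tag{11}$$

Indeed, Eqs. (8) and (10) give

$$\|Aw\|_{0,k'}\le C\|AP_jw\|_{-1,k'}\le C\|P_jw\|_{0,k'}.$$

The component of $k'$ orthogonal to $p_j$ is time-like, so the symbol of $L_\perp$ at $k'+i\xi$ is bounded away from zero. The second identity in Eq. (10) then gives $\|w\|_{-1,k'}\le C\|P_jw\|_{0,k'}$. Two applications of Eq. (8) to $(L-1)w=P_jw+(W_j-1)w$ yield Eq. (11).

Second, let $\Gamma\subset T_+\cup\{0\}$ be a closed convex cone. By Eq. (8) and $|W|\le1$, there is an $M_0$ such that

$$\|w\|_{1,k'}\le\|(L-W)w\|_{0,k'}\qquad(k'\in\Gamma,\ |k'|\ge M_0). \tag{12}$$

We patch these estimates together, using a weight that is steep near the junctions. For $\{j,l,m\}=\{1,2,3\}$, set

$$n_j=\pm\big(e_l-\operatorname{sgn}(G_{lm})\,e_m\big).$$

Since $Q(n_j)=2-2|G_{lm}|<0$, the sign can be chosen so that $n_j\in T_+$. The function $n_j\cdot\theta$ vanishes on the $\theta_j$-axis. Let $\Gamma$ be generated by $k_0,k,n_1,n_2,n_3$.

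Fix a smooth $\eta$ such that $\eta'$ has compact support, $0\le\eta'\le1$, and $\eta'=1$ on $[-2,2]$. Let $\varphi_0$ be any smooth function with gradient in the segment $[k_0,k]$ and with $|\nabla^2\varphi_0|\le1/(2r^2)$. Put

$$\varphi=\varphi_0+MR\sum_j\eta(n_j\cdot\theta/R).$$

The constants $M$, $r$ and $R$ are chosen in this order.

Within distance $R$ of the $\theta_j$-axis, $\nabla\varphi\in Mn_j+\Gamma$. Fix $M$ so large that this forces $|\nabla\varphi|\ge M_0$. Everywhere, $\nabla\varphi$ lies in a compact subset of $T_+$ that is independent of $r$ and $R$. This fixes the constant $C$ in Eq. (11).

Given $r\geq1$, take $R$ large enough for two conditions to hold:

- $|\nabla^2\varphi|\le r^{-2}$.
- On each ball of radius $r$ centered farther than $R$ from all axes, $W$ differs from some $W_j$ by at most $1/(2C)$.

The second condition can be met because two coordinates of such a center are large, so Eq. (9) applies, and $v\to0$ at infinity.

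On any ball of radius $r$, the function $\varphi$ differs from its linear Taylor polynomial at the center by at most $1/2$. Apply Eq. (12) on balls centered within distance $R$ of an axis, and Eq. (11) on the others. For $w$ supported in any one ball, this gives

$$\mathcal N_\varphi(w):=\|e^\varphi w\|_2+\|e^\varphi\nabla w\|_2\le C'\|e^\varphi(L-W)w\|_2,$$

with $C'$ independent of $r$ and $R$.

Take a partition $\sum\chi_\alpha^2=1$ subordinate to such balls, with bounded overlap and with first and second derivatives $O(1/r)$. Apply the last inequality to $\chi_\alpha v$ and sum the squares:

$$\mathcal N_\varphi(v)\le C''\|e^\varphi E\|_2+\frac{C''}{r}\,\mathcal N_\varphi(v).$$

Fix $r>2C''$. Since $\varphi-\varphi_0$ is bounded independently of $\varphi_0$, we obtain

$$\mathcal N_{\varphi_0}(v)\le C'''\|e^{\varphi_0}E\|_2\quad\text{whenever }\mathcal N_{\varphi_0}(v)<\infty. \tag{13}$$

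Finally, let $b$ be smooth, concave and nondecreasing, with $b(s)=s$ for $s\le0$, with $b$ constant for large $s$, and with $|b''|$ sufficiently small. Use

$$\varphi_0=k_0\cdot\theta+n+b\big((k-k_0)\cdot\theta-n\big),\qquad n=1,2,\dots$$

Then $\varphi_0\le k_0\cdot\theta+C_n$, so Eq. (13) applies. Also $\varphi_0\le k\cdot\theta$, with pointwise convergence as $n\to\infty$. Fatou's lemma gives $\|v\|_{1,k}\le C\|E\|_{0,k}<\infty$. The time-like points of $\mathcal C$ form an open set, so they belong to $\Lambda$. ∎

**Lemma 3.** *Under the hypothesis of either theorem, $\mathcal C\subset\Lambda$.*

*Proof.* In both cases, $0\in\Lambda$, and the projection of $\Lambda$ on each coordinate axis contains $(-1,1)$. For Theorem 2, this follows from the hypothesis and convexity. For Theorem 1, it follows from Lemma 2, applied to both halves of the cone and to the vectors $\beta n_j$, $0<|\beta|<1$.

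We claim that if $k\in\partial\Lambda\cap\mathcal C$, then at most one of the three coordinate lines through $k$ meets $\Lambda$. Suppose that the lines parallel to $e_2$ and $e_3$ both do. Choose signs such that $k-\tau s_le_l\in\Lambda$ for small $\tau>0$ and $l=2,3$. The set

$$\Omega=\mathcal C\cap2\Lambda\cap(\Lambda+[0,1]s_2e_2)\cap(\Lambda+[0,1]s_3e_3)$$

is open and convex, and contains $0$ and $k$. By Eqs. (7) and (9),

$$|P_1v|\le C\big(e^{-|\theta|_1}+|v|^2+\mu_2|v|+\mu_3|v|\big).$$

We have $\mu_l\le e^{-\tau s_l\theta_l}$ for $0\le\tau\le1$. So the four sets defining $\Omega$ control the four terms, respectively, and $P_1v\in\mathcal S(\Omega)$. Lemma 1 gives $k\in\Lambda$, a contradiction. This proves the claim.

Now suppose $\mathcal C\not\subset\Lambda$. Then $\partial\Lambda$ meets $\mathcal C$, and some open ball contained in $\Lambda$ touches $\partial\Lambda$ at a point $k\in\mathcal C$. Every line through $k$ that is not tangent to the ball meets $\Lambda$. By the claim, the normal to the ball at $k$ is $\pm e_j$ for some $j$. The convex set $\Lambda$ then lies on one side of the plane $k'_j=k_j$, where $|k_j|<1$. This contradicts the statement about projections. ∎

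It remains to consider the interaction of all three solitons. The first observation is that *the mass shell $Q(k)=1$ crosses an edge of the cube $\mathcal C$.* Choose one corner $s$ from each of the four antipodal pairs. Comparing entries gives

$$G=\frac18\sum_s\big(Q(s)-1\big)\,ss^{T},\qquad \sum_s\big(Q(s)-1\big)=8 . \tag{14}$$

For independent momenta, $G$ has Lorentzian signature and is not positive semidefinite. Hence one corner has $Q<1$, and another has $Q>1$. Replacing one of them by its negative if necessary, we may assume that they are joined by an edge.

Relabel the solitons, reverse momenta using Eq. (3), and translate the coordinates accordingly. The edge becomes $\{(k_1,-1,-1)\}$. On it, the quadratic polynomial $Q-1$ has a simple root $k_1^*\in(-1,1)$. Near this point, the complex mass shell is parametrized by

$$k=\big(k_1(z_2,z_3),\ z_2-1,\ z_3-1\big),\qquad k_1(0,0)=k_1^*,$$

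with $(z_2,z_3)$ in a small bidisc on which $|\operatorname{Re}k_1|<1$.

Take $c=0$ in $P_1$. For $Q(k)=1$, the function

$$\psi_k=e^{k\cdot\theta}(\tanh\theta_1-\kappa),\qquad\kappa=\langle k,p_1\rangle,$$

solves $P_1\psi_k=0$. By Lemma 3, $v\in\mathcal S(\mathcal C)$, so integration by parts gives

$$\int\psi_k\,P_1v\,d\theta=0\qquad(\operatorname{Re}z_2>0,\ \operatorname{Re}z_3>0). \tag{15}$$

By Eq. (4), the leading part of $E$ in the quadrant $\theta_2,\theta_3<0$ is

$$E_0=\gamma\,e^{\theta_2+\theta_3}(\operatorname{sech}\theta_1)'\;\mathbf 1_{\{\theta_2,\theta_3<0\}},\qquad\gamma=2\lambda\sigma_1\sigma_2\sigma_3\ne0 .$$

With $\mu_l=\min(1,e^{\theta_l})$, the difference obeys $|E-E_0|\le Ce^{-|\theta|_1}(\mu_2+\mu_3)$ everywhere. Lemma 3 gives $|v|\le C_\beta e^{-\beta|\theta|_1}$ for all $\beta<1$, and in particular $|v|\le C\mu_2^{1/2}$. By Eqs. (7) and (9), we can therefore write

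$$P_1v=-E_0+S_2+S_3,\qquad |S_l|\le C_\beta\,\mu_l^{1/2}e^{-\beta|\theta|_1}\quad\text{for all }\beta<1.$$

Here the remainder $P_1v+E_0$ has been divided in proportion to $\mu_2^{1/2}$ and $\mu_3^{1/2}$.

Put $B_l=\int\psi_kS_l\,d\theta$. On a sufficiently small bidisc, $B_2$ is holomorphic for $\operatorname{Re}z_3>0$, with no further condition on $z_2$. Likewise, $B_3$ is holomorphic for $\operatorname{Re}z_2>0$. Equation (15) becomes

$$\frac{\mathcal R(z_2,z_3)}{z_2z_3}=B_2+B_3,\qquad \mathcal R=\gamma\int_{\mathbb R}e^{k_1s}(\tanh s-\kappa)(\operatorname{sech}s)'\,ds . \tag{16}$$

The function $\mathcal R$ is holomorphic on the whole bidisc. To evaluate it, use

$$\int_{\mathbb R}e^{k_1s}\operatorname{sech}s\,ds=\frac{\pi}{\cos(\pi k_1/2)},\qquad \tanh s\,(\operatorname{sech}s)'=-\tfrac12\big(\operatorname{sech}s+(\operatorname{sech}s)''\big).$$

On the shell, $1+k_1^2-2\kappa k_1=Q(k_2p_2+k_3p_3)$. Hence

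$$\mathcal R=-\frac{\pi\gamma\,Q(k_2p_2+k_3p_3)}{2\cos(\pi k_1/2)},\qquad \mathcal R(0,0)=-\frac{\pi\gamma\,(1+G_{23})}{\cos(\pi k_1^*/2)}\ne0 . \tag{17}$$

A Hartogs-type argument shows that $B_2+B_3$ cannot produce this double pole. Define

$$\Phi=z_2z_3B_3\quad(\operatorname{Re}z_2>0),\qquad \Phi=\mathcal R-z_2z_3B_2\quad(\operatorname{Re}z_3>0).$$

By Eq. (16), the two definitions agree on the overlap, so $\Phi$ is holomorphic on the union. For small $s>0$,

$$\Phi(s,0)=0,\qquad\Phi(0,s)=\mathcal R(0,s).$$

Consider the disc $d(\zeta)=(\zeta-\zeta^2,\,-\zeta-\zeta^2)$, $|\zeta|\le r_0$, with $r_0$ small. For $\zeta=\alpha+i\alpha'\ne0$, the larger of the real parts of its two components is $|\alpha|-\alpha^2+\alpha'^2>0$. Thus its boundary circle lies in the domain of $\Phi$. So do the entire shifted discs $d+(s,0)$ and $d+(0,s)$, for small $s>0$.

By the mean value property, $\Phi(s,0)$ and $\Phi(0,s)$ have the same limit as $s\to0$, namely the average of $\Phi\circ d$ over $|\zeta|=r_0$. Hence $\mathcal R(0,0)=0$, which contradicts Eq. (17). This proves Theorems 1 and 2. ∎

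For $N$ solitons whose junctions are all faster than light, Theorem 1 has an immediate consequence. *Every three of them can collide elastically, in the sense of Eq. (6), if and only if $N-2$ of the momenta are linear combinations of the remaining two.* This is exactly the case in which Hirota's $N$-soliton formula is a solution [7].

Three questions are not settled here. The proof requires exponential convergence, and gives no lower bound on the radiated energy. For slower-than-light junctions, it requires the rate in Theorem 2. It also does not treat a simultaneous collision of more than three solitons.

Within these limits, the result answers the question of how far the integrability found in [6] extends. The constraint on the momenta belongs to the SG equation itself, and no other choice of ansatz can remove it. The determinant that spoils Hirota's formula is, up to a nonzero factor, the coefficient (17) of a pole that no elastic solution can cancel.
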